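\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\title{A concise proof of the Naito--Sagaki branching rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Naito--Sagaki rule says that the restriction of an irreducible polynomial $\mathfrak{gl}_{2n}$-module to $\mathfrak{sp}_{2n}$ has one irreducible summand for each semistandard tableau whose column word traces a path in the dominant symplectic chamber. The known proofs construct a bijection to another branching model and then invoke the branching theorem for that model. We deduce the rule directly from Weyl's character formula: the non-dominant tableaux cancel under Bender--Knuth moves applied to the part of the tableau read after the path first leaves the chamber. The same proof covers skew shapes and tensor products with an arbitrary irreducible $\mathfrak{sp}_{2n}$-module.
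\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The rule}
Fix $n\ge1$. The \emph{letters} are $1,\dots,2n$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\mathbb Z^n$, and put $\epsilon_{2n+1-j}=-\epsilon_j$ for $1\le j\le n$. The \emph{weight} of a word $u=a_1\cdots a_k$ is $\wt u=\epsilon_{a_1}+\dots+\epsilon_{a_k}$. A vector $v\in\mathbb Z^n$ is \emph{dominant} if $v_1\ge\dots\ge v_n\ge0$.

A \emph{tableau} is a filling of a Young diagram, or a skew Young diagram, by letters that increase weakly from left to right along rows and strictly down columns. Its \emph{word} is obtained by reading the columns from right to left, each from top to bottom. Its weight is the weight of its word. For a dominant $\nu$, call a tableau \emph{$\nu$-dominant} if $\nu+\wt u$ is dominant for every prefix $u$ of its word.

We work over $\mathbb C$ and realize $\mathfrak{sp}_{2n}\subset\mathfrak{sl}_{2n}$ as the fixed-point subalgebra of the flip of the Dynkin diagram. Its Cartan subalgebra consists of the matrices $\operatorname{diag}(z_1,\dots,z_n,-z_n,\dots,-z_1)$, so $\epsilon_a$ is the restriction of the $a$th diagonal coordinate. Let $L(\lambda)$ and $V(\mu)$ be the irreducible modules over $\mathfrak{gl}_{2n}$ and $\mathfrak{sp}_{2n}$ with highest weights $\lambda$ and $\mu$.

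\begin{theorem}[The Naito--Sagaki rule]\label{thm:NS}
For every partition $\lambda$ with at most $2n$ parts,
\[
\Res^{\mathfrak{gl}_{2n}}_{\mathfrak{sp}_{2n}}L(\lambda)\;\cong\;\bigoplus_T V(\wt T),
\]
where $T$ runs over the $0$-dominant tableaux of shape $\lambda$.
\end{theorem}

This is \cite[Conjecture 2.5.3]{NS}, \cite[Theorem 1]{ST} and \cite[Theorem A]{NSW}. It is stated there in terms of paths. The restricted Littelmann path of $T$ is the polygonal path whose vertices are the weights of the prefixes of the word of $T$. It ends at $\wt T$. Since the dominant chamber is convex, the path stays in that chamber exactly when $T$ is $0$-dominant.

\subsection*{Previous proofs}
Naito and Sagaki \cite{NS} conjectured the rule and proved it for hooks and rectangles. Torres \cite{To} treated $n=2$ and shapes with at most three rows. We know of three proofs of the general case.
\begin{itemize}
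\item Schumann and Torres \cite{ST} gave the first. They construct a bijection to the Littlewood--Richardson tableaux counted by Sundaram's branching theorem \cite{Su}, using the Burge correspondence and the Berele--Sundaram correspondence for up-down tableaux.
\item Naito, Suzuki and Watanabe \cite{NSW} construct a bijection to the tableaux counted by Watanabe's branching theorem for $\imath$quantum groups \cite{Wa}, using promotion operators and a reduction to $n=2$.
\item Muniz \cite{Mu} gave the most elementary of the three. It constructs a bijection to Sundaram's tableaux by an inductive ``cascading'' operation, first in the stable range and then in general, and concludes by Sundaram's theorem.
\end{itemize}
See Azenhas \cite{Az} for recent work relating the first two bijections. Each of these proofs requires both a substantial bijection and an earlier solution of the same branching problem.

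\subsection*{What is new}
We give a direct proof consisting of two short lemmas and a sign-reversing involution. It uses no other branching rule, no Littlewood--Richardson rule, and no insertion algorithm, jeu de taquin or crystal theory. It needs no induction and no distinction between stable and unstable shapes.

With no extra work, the proof gives a more general identity, which to our knowledge is also new. Let $\chi_\mu\in\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ be the character of $V(\mu)$. For a skew shape $D$, let
\[
S_D=\sum_{T\text{ of shape }D}x^{\wt T}=s_D(x_1,\dots,x_n,x_n^{-1},\dots,x_1^{-1})
\]
be the specialized skew Schur polynomial.

\begin{theorem}\label{thm:main}
For every skew shape $D$ and every dominant $\nu\in\mathbb Z^n$,
\[
\chi_\nu\,S_D=\sum_T\chi_{\nu+\wt T},
\]
where $T$ runs over the $\nu$-dominant tableaux of shape $D$.
\end{theorem}

The plan of the proof is that of Stembridge's proof of the Littlewood--Richardson rule \cite{St}, which uses the involutions of Bender and Knuth \cite{BK}. Related cancellation arguments appear in \cite{Li,Ga,RS}. The new ingredient is Lemma~\ref{lem:key}. If we cut the tableau at the exact letter where dominance first fails, possibly in the middle of a column, then \emph{both} Bender--Knuth moves that make up a symplectic simple reflection can be applied to the unread part.

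\section{Notation and classical facts}

The simple coroots of $\mathfrak{sp}_{2n}$ are the linear forms $h_i(v)=v_i-v_{i+1}$ for $i<n$, and $h_n(v)=v_n$. Thus $v$ is dominant if and only if $h_i(v)\ge0$ for all $i$. The Weyl group $W$ is generated by the reflections $\sigma_1,\dots,\sigma_n$, where $\sigma_i$ exchanges $v_i$ and $v_{i+1}$ for $i<n$, and $\sigma_n$ negates $v_n$. Note that $\sigma_i$ fixes $v$ when $h_i(v)=0$. Put $\rho=(n,\dots,2,1)$, so that $h_i(\rho)=1$ for all $i$.

For $1\le i\le n$ let $P_i=\{i,2n-i\}$, a set with one or two elements. The pairs $\{a,a+1\}$ with $a\in P_i$ are disjoint, and the definitions give
\begin{equation}\label{eq:letters}
\begin{aligned}
&h_i(\epsilon_a)=1,\quad h_i(\epsilon_{a+1})=-1,\quad \sigma_i\epsilon_a=\epsilon_{a+1}
&&\text{for }a\in P_i,\\
&h_i(\epsilon_b)=0,\quad \sigma_i\epsilon_b=\epsilon_b
&&\text{for all letters $b$ outside these pairs.}
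\end{aligned}
\end{equation}

For $v\in\mathbb Z^n$ put $A(v)=\sum_{w\in W}\sgn(w)\,x^{wv}$, so that $A(\sigma_iv)=-A(v)$. We use only the following textbook facts \cite{FH}.
\begin{itemize}
\item Weyl's character formula: $\chi_\mu=A(\rho+\mu)/A(\rho)$ for dominant $\mu$.
\item The character of $L(\lambda)$ is the Schur polynomial $s_\lambda$, the generating function of the tableaux of shape $\lambda$. Hence its restriction to $\mathfrak{sp}_{2n}$ has character $S_\lambda$.
\item A finite-dimensional $\mathfrak{sp}_{2n}$-module is determined up to isomorphism by its character.
\end{itemize}
By the last two facts, Theorem~\ref{thm:NS} follows from Theorem~\ref{thm:main} with $D=\lambda$ and $\nu=0$.

\section{The proof}

Fix a letter $a<2n$. An entry $a$ or $a+1$ of a tableau $T$ is \emph{free} if its column does not contain the other of these two letters. The non-free entries $a$ and $a+1$ form vertical \emph{dominoes}, with $a$ directly above $a+1$.

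An $a$ immediately to the left of a non-free $a$ is also non-free: the cell below it belongs to the skew shape, and its entry is $>a$ and $\le a+1$. Symmetrically, an $a+1$ immediately to the right of a non-free $a+1$ is non-free. So in each row the entries $a$ and $a+1$ occur in the order
\begin{equation}\label{eq:row}
\text{non-free $a$'s},\quad\text{free $a$'s},\quad\text{free $(a+1)$'s},\quad\text{non-free $(a+1)$'s}.
\end{equation}

Now cut the word of $T$ into a prefix, the \emph{head}, and the remaining suffix, the \emph{tail}. We use the same names for the corresponding sets of cells. In each row the tail lies to the left of the head, so by \eqref{eq:row} the free entries of the tail form a contiguous string $a^p(a+1)^q$. (Freeness always refers to the whole tableau.) Define the filling $t_aT$ by replacing this string by $a^q(a+1)^p$ in every row. The head is unchanged. When the head is empty, $t_a$ is the usual Bender--Knuth involution.

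\begin{lemma}\label{lem:BK}
Suppose that
\begin{enumerate}
\item[(i)] the head does not end with the letter $a$, and
\item[(ii)] no free $a$ in the head has a left neighbour in the tail.
\end{enumerate}
Then $t_aT$ is a tableau, $t_at_aT=T$, and passing from $T$ to $t_aT$ exchanges the number of $a$'s in the tail with the number of $(a+1)$'s in the tail.
\end{lemma}

\begin{proof}
A column with a free entry contains no other entry from $\{a,a+1\}$. So the columns remain strictly increasing, and the set of free cells is unchanged.

Consider a nonempty string $a^p(a+1)^q$ that is replaced. The entry just to its left, if any, is at most $a$. The entry just to its right, if any, is at least $a$. If it were equal to $a$, it would be free by \eqref{eq:row}; not being part of the string, it would lie in the head, contrary to (ii). So it is at least $a+1$, and the rows remain weakly increasing. Thus $t_aT$ is a tableau with the same free cells as $T$, and therefore $t_at_aT=T$.

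The two cells of a domino are read consecutively, with $a$ first. By (i), the cut splits no domino. So the tail has equally many non-free $a$'s and $(a+1)$'s, while $t_a$ exchanges the numbers of free ones.
\end{proof}

\begin{lemma}\label{lem:key}
Let $1\le i\le n$, and suppose that $h_i(\wt u)<0$ for every nonempty suffix $u$ of the head. Then \textup{(i)} and \textup{(ii)} hold for every $a\in P_i$.
\end{lemma}

\begin{proof}
Condition (i) holds because $h_i(\epsilon_a)=1$.

Suppose that (ii) fails for a free $a$ in row $r$ and column $c$. Let $u$ be the suffix of the head that starts with this $a$. The head ends before the cell $(r,c-1)$ is read, so every other letter of $u$ lies either below $(r,c)$ in column $c$, or above $(r,c-1)$ in column $c-1$. The letters of the first kind are distinct, and they exceed $a+1$ because our $a$ is free. The letters of the second kind are distinct and smaller than $T(r,c-1)\le a$.

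Thus $u$ has no repeated letter, contains $a$, and does not contain $a+1$. By \eqref{eq:letters}, at most one letter other than $a+1$ contributes negatively to $h_i$, and it contributes $-1$. Hence $h_i(\wt u)\ge1-1=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial $S_D$ is $W$-invariant, by \eqref{eq:letters} and Lemma~\ref{lem:BK} with empty head. Therefore
\begin{equation}\label{eq:sum}
A(\rho+\nu)\,S_D=\sum_{w\in W}\sgn(w)\,w\bigl(x^{\rho+\nu}S_D\bigr)
=\sum_{T\text{ of shape }D}A(\rho+\nu+\wt T).
\end{equation}
Call $T$ \emph{bad} if it is not $\nu$-dominant. We show that the bad tableaux contribute $0$ to the last sum.

Let $T$ be bad. Take as its head the shortest prefix $H$ of its word such that $\nu+\wt H$ is not dominant, and let $R$ be the tail. The head is nonempty because $\nu$ is dominant. Let $i$ be the least index with $h_i(\nu+\wt H)<0$. Every shorter prefix $H'$ has $h_i(\nu+\wt H')\ge0$, and one letter changes $h_i$ by at most $1$. It follows that
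\begin{equation}\label{eq:wall}
h_i(\nu+\wt H)=-1,
\end{equation}
and that $h_i(\wt u)<0$ for every nonempty suffix $u$ of $H$.

By Lemmas~\ref{lem:BK} and~\ref{lem:key}, each $t_a$ with $a\in P_i$ is an involution on the set of all tableaux of shape $D$ with head $H$. These involutions commute, since each inspects and changes only its own pair of letters, and the pairs are disjoint. Define
\[
T^*=\Bigl(\prod_{a\in P_i}t_a\Bigr)T .
\]
The word of $T^*$ again begins with $H$, so $T^*$ is bad, with the same head and the same index $i$. Hence $T\mapsto T^*$ is an involution on the set of bad tableaux.

By Lemma~\ref{lem:BK} and \eqref{eq:letters}, the tail of $T^*$ has weight $\sigma_i(\wt R)$. By \eqref{eq:wall}, we have $h_i(\rho+\nu+\wt H)=0$, so $\sigma_i$ fixes $\rho+\nu+\wt H$. Thus
\[
\rho+\nu+\wt T^*=\sigma_i(\rho+\nu+\wt T),
\]
and so $A(\rho+\nu+\wt T^*)=-A(\rho+\nu+\wt T)$. The total contribution of the bad tableaux to \eqref{eq:sum} therefore equals its own negative, and vanishes. Only the $\nu$-dominant tableaux remain, and for these $\nu+\wt T$ is dominant. Dividing \eqref{eq:sum} by $A(\rho)$ and applying Weyl's formula proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:NS}.
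\end{proof}

\section{An example and two remarks}

Let $n=2$, $D=(2,2)$ and $\nu=0$, so that $\epsilon_3=-\epsilon_2$, $\epsilon_4=-\epsilon_1$ and $\rho=(2,1)$. Write $ab/cd$ for the tableau with rows $ab$ and $cd$; its word is $bdac$. Three of the $20$ tableaux are $0$-dominant, namely $11/22$, $11/24$ and $11/44$. They give
\[
\Res L(2,2)\cong V(2,2)\oplus V(1,1)\oplus V(0,0),
\]
with dimensions $20=14+5+1$. The involution acts on the other $17$ tableaux as follows.
\[
\begin{array}{c|c|cc|cc}
\text{head}&i&T&T^*&\rho+\wt T&\rho+\wt T^*\\ \hline
2&1&12/23&12/24&(3,2)&(2,3)\\
2&1&12/33&22/44&(3,0)&(0,3)\\
2&1&12/34&22/34&(2,1)&(1,2)\\
2&1&22/33&12/44&(2,1)&(1,2)\\ \hline
3&2&13/24&13/34&(2,1)&(2,-1)\\
3&2&23/44&33/44&(0,1)&(0,-1)\\
3&2&13/44&13/44&(1,0)&(1,0)\\
3&2&23/34&23/34&(1,0)&(1,0)\\ \hline
13&2&11/23&11/33&(4,1)&(4,-1)\\ \hline
1413&2&11/34&11/34&(3,0)&(3,0)
\end{array}
\]

This example also shows why the rule is not a formal consequence of Littelmann's theory \cite{Li}: the restricted paths are not closed under the symplectic root operators. The raising operator for $h_1$ sends the word $2323$ of $22/33$ to $1323$, which is the word of the non-semistandard filling $21/33$. The involution above avoids root operators altogether.

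Finally, our argument proves the branching rule itself. It does not construct explicit bijections to the models of Sundaram or Watanabe; those are separate contributions of \cite{ST,NSW,Mu}.

\end{document}
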